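\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{outerpb}{Outer problem}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf Global existence and uniqueness for the\\ two-phase Serrin-type problem at low contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the outer two-phase Serrin-type problem for an arbitrary smooth connected core whose conductivity $\sg_c$ is close to $1$, at all volumes and with no a priori bound on the unknown domain. A solution exists if and only if the volume exceeds a threshold. Above it there is a nested family of convex solutions, whose boundaries touch the core in the limit. For $\sg_c<1$ there are no other solutions. For $\sg_c>1$ there are no others up to volumes of order $(\sg_c-1)^{-N}$. We also show that, for every $\sg_c>1$, only balls admit coatings of arbitrarily small volume.
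\end{abstract}

\section{Introduction and main results}
Let $D\subset\rn$ ($N\ge2$) be a bounded domain of class $C^\infty$, called the core. Domains are always connected. Given a positive constant $\sg_c\neq1$, put $\sg=\sg_c$ in $D$ and $\sg=1$ elsewhere. We call a bounded $C^{2,\al}$ domain $\Om\supset\ol D$, with outer normal $n$, a \emph{solution} if the overdetermined problem
\begin{equation}\label{odp}
-\dv(\sg\gr u)=1\ \text{ in }\Om,\qquad u=0,\quad \pa_nu=c\ \text{ on }\pa\Om
\end{equation}
is solvable for some constant $c$. Solutions are the critical shapes, at fixed volume, of the torsional rigidity of the coated body.

\begin{outerpb}
Given $D$ and $V_0>|D|$, find a solution $\Om$ with $|\Om|=V_0$.
\end{outerpb}

Without a core, the only solutions are balls (Serrin \cite{Se}, Weinberger \cite{Wb}). With a core, nonradial solutions were first found in \cite{CMS}. Cavallina and Yachimura \cite{CY1} solved the outer problem near concentric balls and asked for a global existence and uniqueness theory \cite[Problem 7.3]{CY1}. They conjectured that solutions converge to a ball as $\sg_c\to1$ (Conjecture 7.2) and are ordered by inclusion (Conjecture 7.6). For $\sg_c>1$ they conjectured that convex cores have convex solutions (Conjecture 7.7), and that the problem is uniquely solvable above a threshold $V^*$, at which the two boundaries touch, with $V^*>|D|$ unless $D$ is a ball (Conjecture 7.5).

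Several related results have appeared since. Local families of solutions, also near the one-phase ball, are constructed in \cite{C1}. Symmetry-breaking solutions around a spherical core are found in \cite{CY2}, while nondegenerate solutions inherit the rotational symmetry of the core \cite{C2}. Moving planes are used in \cite{C3} to exclude tentacles. The closest work to ours is that of Cavallina, Poggesi and Yachimura \cite{CPY}, who bound the distance of $\Om$ from a ball by a power of $|\sg_c-1|$. Their constant depends on the diameter and the $C^{1,\al}$ modulus of the unknown domain, so they obtain Conjecture 7.2 for families of solutions that are assumed not to degenerate.

The purpose of this paper is to give a global theory, free of such assumptions, when the contrast is low. Throughout, the origin is the barycenter of $D$, and $R=\max_{\ol D}|x|$.

\begin{theorem}\label{main}
There is $\delta=\delta(D)>0$ such that, if $0<|\sg_c-1|<\delta$, then there exist $V^*\ge|D|$ and solutions $\Om_V$ of volume $V$, for $V>V^*$, with the following properties.
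\begin{enumerate}
\item[(i)] The outer problem is solvable if and only if $V_0>V^*$.
\item[(ii)] If $\sg_c<1$, then $\Om_V$ is the only solution of volume $V$. If $\sg_c>1$, the same is true for $V\le\delta(\sg_c-1)^{-N}$.
\item[(iii)] Each $\Om_V$ is strictly convex, and $\ol{\Om_V}\subset\Om_{V'}$ for $V<V'$. As $V\downarrow V^*$, $\Om_V$ converges in $C^3$ to a domain whose boundary touches $\pa D$.
\item[(iv)] The domains $(|B_1|/V)^{1/N}\Om_V$ converge to $B_1$ in $C^3$ as $V\to\infty$, and also as $\sg_c\to1$, uniformly in $V$. Moreover, $V^*\to|B_R|$ as $\sg_c\to1$.
\end{enumerate}
\end{theorem}

The core need not be convex or simply connected. In (i) and (ii) nothing is assumed on the topology, diameter or curvature of a solution, or on the distance between its boundary and the core. We note two immediate consequences. The first is Conjecture 7.2 of \cite{CY1}. The second is a two-phase version of Serrin's theorem.

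\begin{corollary}
For fixed $D$ and $V_0$, any solutions of the outer problem converge in $C^3$, as $\sg_c\to1$, to the ball of volume $V_0$ centered at the barycenter of $D$.
\end{corollary}

\begin{corollary}\label{ball}
There is $\delta_N>0$, depending only on $N$, such that if $D$ is a ball and $1-\delta_N<\sg_c<1$, then every solution is a ball concentric with $D$.
\end{corollary}

By \cite{CY2}, some restriction on the contrast is necessary in Corollary \ref{ball}, and hence in Theorem \ref{main}. On the other hand, the claim $V^*>|D|$ of Conjecture 7.5 holds at every contrast.

\begin{theorem}\label{thin}
Let $\sg_c>1$ be arbitrary. If $D$ is not a ball, then the infimum of the volumes of all solutions is strictly larger than $|D|$.
\end{theorem}

There are three main difficulties in Theorem \ref{main}. First, stability theory for Serrin's problem only leads to unions of balls \cite{BNST}, and a second ball could be attached next to the core. Second, the free boundary may be arbitrarily close to the interface. Third, at large volume the core could sit far from the center. We exclude this last possibility by the identity \eqref{key}, which is where the sign of $\sg_c-1$ enters.

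This paper is organized as follows. Section 2 collects identities and a priori bounds. Section 3 deals with the first two difficulties, and Section 4 with the third. Theorems \ref{main} and \ref{thin} are proved in Sections 5 and 6. Section 7 lists some open problems.

\section{Preliminaries on potentials and integral identities}
Put $\ve=\sg_c-1$. We multiply $u$ by $N$ and extend it by zero. Then $u>0$ in $\Om$ and $\gr u=-\rho n$ on $\pa\Om$, where $\rho=N|\Om|/|\pa\Om|$, and
\begin{equation}\label{weak}
\int_\Om\sg\gr u\cdot\gr\varphi=N\int_\Om\varphi-\rho\int_{\pa\Om}\varphi\qquad\text{for all Lipschitz }\varphi .
\end{equation}
The isoperimetric inequality gives $|B_1|\rho^N\le|\Om|$. By \cite{KN}, $\pa\Om$ is analytic, and $u$ is smooth up to the boundary in each phase. Constants $C$ depend only on $D$ and on a fixed $\al\in(0,1)$. We freely use Schauder estimates for the Dirichlet and oblique derivative problems \cite{ADN}.

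\subsection{Removing the interface}
Let $\Phi$ be the fundamental solution of $-\Delta$. For $f\in C^\infty(\ol D)$ set
\[
Tf(x)=\int_D\gr\Phi(x-y)\cdot\gr f(y)\,dy,\qquad\text{so that}\quad-\Delta Tf=\dv(\chi_D\gr f).
\]
The function $Tf$ is continuous. By the Schauder theory of transmission problems \cite{LU} and by direct differentiation,
\begin{gather}
\|\gr Tf\|_{C^{k,\al}(D)}+\|\gr Tf\|_{C^{k,\al}(\rn\setminus\ol D)}\le C\|\gr f\|_{C^{k,\al}(D)}\quad(k=1,2),\label{T1}\\
|D^mTf(x)|\le C\|\gr f\|_{L^\infty(D)}|x|^{1-N-m}\quad(|x|\ge2R,\ 0\le m\le3).\label{T2}
\end{gather}

\begin{lemma}\label{Tinf}
If $\Delta f$ is constant, then $|Tf|+(1+|x|)|\gr Tf|\le C\|\gr f\|_{L^\infty(D)}(1+|x|)^{1-N}$ in $\rn\setminus\pa D$.
\end{lemma}
\begin{proof}
Only the boundedness of $\gr Tf$ needs proof. The divergence theorem gives $|\Delta f|\le C\|\gr f\|_\infty$. Subtracting a quadratic polynomial, we may thus assume that $f$ is harmonic with mean zero. Then $-Tf$ is the single layer potential of $\pa_nf$. Green's formula and the jump relation give $Tf=-f/2-\mathcal Kf$ on $\pa D$, where $\mathcal K$ is the double layer operator. This operator has order $-1$ \cite[Chapter 7]{Ta}, so it maps $C^{0,\al}(\pa D)$ boundedly into $C^{1,\al}(\pa D)$. Hence the harmonic function $Tf+f/2$ has $C^{1,\al}(D)$ norm at most $C\|\gr f\|_\infty$. This bounds $\gr Tf$ in $D$. The jump of $\gr Tf$ across $\pa D$ has size $|\pa_nf|$, and the maximum principle gives the bound outside $D$.
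\end{proof}

We split $u=v+s$ in $\Om$, where $s=\ve Tu$. Then $v\in C^\infty(\ol\Om)$, and
\begin{equation}\label{split}
\Delta v=-N\ \text{ in }\Om,\qquad\langle\Delta s,\varphi\rangle=\ve\int_D\gr u\cdot\gr\varphi,\qquad\int_{\rn}|\gr s|^2=-\ve\int_D\gr u\cdot\gr s .
\end{equation}

\subsection{Integral identities}
Put $Q=|\gr u|^2+2u$.

\begin{lemma}
Let $\Om$ be a solution, $z\in\rn$ and $F=\gr u+x-z$. Then
\begin{gather}
\int_DD^2v\,\gr u=0,\label{force}\\
N\!\int_\Om(Q-\rho^2)=-2(N-1)\ve\!\int_D|\gr u|^2-(N-2)\!\int_{\rn}|\gr s|^2-2\ve\!\int_D\gr u\cdot\gr(x\cdot\gr v),\label{poh}\\
\rho\int_{\pa\Om}|F|^2-N\int_\Om|F|^2+N\int_{\rn}|\gr s|^2=2\ve\int_D\gr u\cdot\big(z-(D^2v+I)x\big).\label{key}
\end{gather}
\end{lemma}
\begin{proof}
For later use, we first impose only the Dirichlet condition, and let $\rho$ be any constant. Consider
\[
\mathbb S=\chi_\Om\big[(|\gr u|^2-2Nu+\rho^2)I-2\gr u\otimes\gr u\big]-\big[|\gr s|^2I-2\gr s\otimes\gr s\big].
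\]
In $\Om$ the terms quadratic in $s$ cancel, and $\dv\mathbb S=-2(\Delta s)\gr v$ as distributions. Outside $\ol\Om$ we have $\dv\mathbb S=0$ and $\mathbb S=O(|x|^{-2N})$. So for every affine vector field $\xi$,
\[
\int_{\rn}\mathbb S:D\xi=2\ve\int_D\gr u\cdot\gr(\xi\cdot\gr v)+\int_{\pa\Om}(\rho^2-|\gr u|^2)\,\xi\cdot n .
\]
Constant fields give
\begin{equation}\label{force0}
\int_{\pa\Om}(|\gr u|^2-\rho^2)\,n=2\ve\int_DD^2v\,\gr u,
\end{equation}
which implies \eqref{force}. The choice $\xi=x$, combined with $N\int_\Om u=\int_\Om|\gr u|^2+\ve\int_D|\gr u|^2$, gives \eqref{poh}.

On $\pa\Om$ we have $F=x-z-\rho n$. Using \eqref{weak} with $\varphi=|x-z|^2$, and $\int_\Om\gr u\cdot(x-z)=-N\int_\Om u$, we find
\begin{align*}
\rho\int_{\pa\Om}|F|^2&=-N\rho^2|\Om|+N\int_\Om|x-z|^2+2N\int_\Om u-2\ve\int_D\gr u\cdot(x-z),\\
N\int_\Om|F|^2&=N\int_\Om|\gr u|^2-2N^2\int_\Om u+N\int_\Om|x-z|^2 .
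\end{align*}
The difference equals $N\int_\Om(Q-\rho^2)+2N\ve\int_D|\gr u|^2-2\ve\int_D\gr u\cdot(x-z)$. Inserting \eqref{poh} and using the last identity in \eqref{split}, we obtain \eqref{key}.
\end{proof}

We will also use the tensor $\mathbb T=(\sg|\gr u|^2-2Nu+\rho^2)I-2\sg\gr u\otimes\gr u$. It is divergence free in each phase, and $\mathbb Tn=0$ on $\pa\Om$. The flux $q=-\sg\pa_nu$ and the tangential gradient $\gr_\tau u$ are continuous across $\pa D$, and on either side of $\pa D$
\begin{equation}\label{Tn}
\mathbb Tn=\big(\sg|\gr_\tau u|^2-q^2/\sg-2Nu+\rho^2\big)n+2q\gr_\tau u .
\end{equation}

\subsection{A priori bounds}
Fix a unit vector $e$. Let $x^\lambda$ be the reflection of $x$ in the plane $\{x\cdot e=\lambda\}$, and let $K_\lambda=\{x^\lambda: x\in\ol\Om,\ x\cdot e\ge\lambda\}$. Let $\lambda(e)$ be the largest $\lambda$ such that $K_\lambda$ meets $\ol D$. Then $\lambda(e)\ge\max_{\ol D}x\cdot e$, and $K_{\lambda(e)}\cap D=\emptyset$ by maximality. We have
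\begin{equation}\label{mp}
u(x^\lambda)\ge u(x)\qquad\text{whenever }x\cdot e\ge\lambda\ge\lambda(e).
\end{equation}
This is Serrin's argument \cite{Se}, as adapted in \cite[Theorem II]{C3}. Indeed, for $\lambda>\lambda(e)$ the cap and its reflection avoid $\ol D$. A critical position in this range would make $\Om$ the union of a component of the cap, its reflection and their common face. This is impossible because $D\subset\Om$. Hence the reflected caps stay in $\Om$, and \eqref{mp} follows from the maximum principle.

From here to the end of Section 5, $|\ve|$ is small in terms of $D$.

\begin{lemma}\label{bounds}
Every solution satisfies the following.
\begin{enumerate}
\item[(i)] $\rho\ge1/C$, $\ Q\le(1+C|\ve|)\rho^2$, and $|s|+(1+|x|)|\gr s|\le C|\ve|\rho(1+|x|)^{1-N}$.
\item[(ii)] $\Om\subset B_{C\rho}$.
\item[(iii)] $|\pa\Om\cap B_r(x)|\le Cr^{N-1}$ for all $x$ and $r$, and $|\Om\cap B_r(x)|\ge r^N/C$ for $x\in\ol\Om$ and $r\le\rho$.
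\item[(iv)] $\int_\Om|Q-\rho^2|\le C|\ve|\rho^{N+2}$ and $\int_\Om u\,|D^2v+I|^2\le C|\ve|\rho^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $M=\sup_D|\gr u|$. Since $\Delta u=-N/\sg_c$ in $D$, we have $M\ge1/C$. Lemma \ref{Tinf} gives $|s|+|\gr s|\le C|\ve|M$. Weinberger's function $P=|\gr v|^2+2v$ satisfies $\Delta P=2|D^2v+I|^2\ge0$. From its boundary values, $P\le\rho^2+C|\ve|(\rho^2+M^2)$ in $\Om$. On the other hand, $\sup_DP\ge(1-C|\ve|)M^2$. Hence $M\le2\rho$, and (i) follows.

(ii) Let $L=\max_{\ol\Om}|x|$. We may assume $L\ge2R$, so that $\lambda(e)\le(L+R)/2\le3L/4$ for every $e$. Take $p\in\Om$ with $|p|>0.99L$, and let $B$ be the ball of center $3p/4$ and radius $|p|/100$. For $y\in B$, the plane bisecting $p$ and $y$ is at distance $(|p|^2-|y|^2)/(2|p-y|)>3L/4$ from the origin. So $u(y)\ge u(p)>0$ by \eqref{mp}. Thus $B\subset\Om\setminus\ol D$, and $\max u\ge L^2/C$ by comparison. Now use $2u\le Q\le2\rho^2$.

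(iii) The first bound follows from \eqref{weak} with a cutoff function, and (i), (ii). For the second we argue as for minimal surfaces (compare \cite{CFFS}). Let $m(r)=|\Om\cap B_r(x)|$. By \eqref{weak}, $|\pa\Om\cap B_r(x)|\le Cm'+Nm/\rho$ for almost every $r$. For $r\le\rho/C$ the isoperimetric inequality then gives $m^{1-1/N}\le Cm'$, which we integrate.

(iv) For smooth $\varphi$, integration by parts gives $|\int_D\gr u\cdot\gr\varphi|\le C\rho\sup_D|\varphi|$. So \eqref{poh} yields $|\int_\Om(Q-\rho^2)|\le C|\ve|\rho^2$. Together with (i) and (ii), this proves the first bound. For the second we follow the one-phase identity of \cite{MP}. By \eqref{weak},
\[
2\int_\Om u|D^2v+I|^2=-\int_\Om\gr u\cdot\gr P=\ve\int_D\gr u\cdot\gr P-N\int_\Om(P-\rho^2)+\rho\int_{\pa\Om}(P-\rho^2).
\]
By (i) and (ii), $|P-Q|\le C|\ve|\rho^2(1+|x|)^{-N}$ in $\ol\Om$. The integral of $(1+|x|)^{-N}$ is at most $C$ over $\pa\Om$, by (iii), and at most $C\rho$ over $\Om$. Since $Q=\rho^2$ on $\pa\Om$, each of the three terms is $O(|\ve|\rho^3)$.
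\end{proof}

The next lemma is Weiss's monotonicity formula \cite{Ws} in the presence of an interface. The point is that the error, summed over all scales, is only $O(|\ve|\rho^2)$.

\begin{lemma}\label{weiss}
Let $x_0\in\pa\Om$, $r=|x-x_0|$, and
\[
W(b)=b^{-N}\int_{\Om\cap B_b(x_0)}(|\gr u|^2+\rho^2)-b^{-N-1}\int_{\pa B_b(x_0)}u^2 .
\]
Then
\[
\int_{B_b(x_0)}\Big(u_r-\frac ur\Big)^2r^{-N}\le W(b)-\frac{|B_1|}2\rho^2+C(|\ve|\rho^2+\rho b).
\]
\end{lemma}
\begin{proof}
Put $y=x-x_0$. We use the classical bound $\int_{\pa D}|y\cdot n|r^{-N}\le C$, which is uniform in $x_0\in\rn$ \cite[Chapter 3]{Fo}. For $0<a<b$ let $\varphi=(\max(r,a)^{-N}-b^{-N})^+$ and $\xi=\varphi y$. By \eqref{Tn}, the jump of $\mathbb Tn$ across $\pa D$ is normal and of size $O(|\ve|\rho^2)$. Hence $|\int_\Om\mathbb T:D\xi|\le C|\ve|\rho^2$.

Let $E(t)=t^{-N}\int_{\Om\cap B_t(x_0)}(\sg|\gr u|^2-2Nu+\rho^2)$. Testing \eqref{weak} with $u\varphi$, we compute
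\[
\frac1N\int_\Om\mathbb T:D\xi=E(a)-E(b)-2\int u\varphi+2\int_{\{a<r<b\}}\sg u_r\Big(u_r-\frac ur\Big)r^{-N}.
\]
Since $u\le2\rho r$, we have $\int u\varphi\le C\rho b$. Moreover,
\[
2u_r(u_r-u/r)r^{-N}=2(u_r-u/r)^2r^{-N}+\dv(u^2y/r^{N+2}).
\]
The integral of the last term over $D\cap\{a<r<b\}$ is $O(\rho^2)$, by the divergence theorem and the same classical bound. Therefore
\[
2\int_{\{a<r<b\}}\sg(u_r-u/r)^2r^{-N}=W(b)-W(a)+O(|\ve|\rho^2+\rho b).
\]
Finally, $W(a)\to|B_1|\rho^2/2$ as $a\to0$, because $\pa\Om$ is smooth.
\end{proof}

\section{Compactness of the set of solutions}
In this section and the next, $\Om_j$ is an arbitrary sequence of solutions with $0\ne\ve_j\to0$. The numbers $\rho_j$ may be unbounded. We pass to subsequences without comment, and we often omit the index $j$.

Suppose that $r_j/\rho_j\to\kappa\in[0,1]$ and $\dist(x_j,\pa\Om_j)\le Cr_j$. By Lemma \ref{bounds}(i), the rescalings
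\begin{equation}\label{resc}
U_j(y)=\frac{u_j(x_j+r_jy)}{\rho_jr_j}
\end{equation}
converge locally uniformly to a $1$-Lipschitz function $U\ge0$. Since $|\gr s_j|=o(\rho_j)$, the rescalings of $v_j$ have the same limit, up to additive constants. This gives the first of the following facts. The second comes from Lemma \ref{bounds}(iv), whose last integral becomes $O(|\ve_j|r_j^{1-N})$ after rescaling.
\begin{enumerate}
\item[(A)] On any open set whose compact subsets eventually lie in $(\Om_j-x_j)/r_j$, in particular on $\{U>0\}$, the rescalings of $v_j$ converge smoothly and $\Delta U=-N\kappa$.
\item[(B)] If $\inf r_j>0$, then $D^2U=-\kappa I$ in $\{U>0\}$.
\end{enumerate}

\subsection{Convergence to a single ball}
Put $O_j=\Om_j/\rho_j$ and $t=\lim1/\rho_j\ge0$.

\begin{proposition}\label{one}
There is $\zeta\in\rn$ such that $u_j(\rho_jy)/\rho_j^2\to\frac12(1-|y-\zeta|^2)^+$ uniformly and in $H^1(\rn)$. Moreover, $O_j\to B_1(\zeta)$ in measure, and $\pa O_j\to\pa B_1(\zeta)$ in the Hausdorff distance.
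\end{proposition}
\begin{proof}
\emph{Step 1: finitely many balls.} Take $x_j=0$ and $r_j=\rho_j$ in \eqref{resc}. By (B), each component of $\{U>0\}$ is a ball, on which $U$ is a paraboloid. By Lemma \ref{bounds}(iv),
\begin{equation}\label{L1}
\int_{O_j}\big|1-|\gr U_j|^2-2U_j\big|\to0 .
\end{equation}
So the components are unit balls $B_1(\zeta_i)$, finitely many by Lemma \ref{bounds}(ii). The weighted Dirichlet integral of $U_j$ equals $N\int U_j$, which tends to $N\int U=\int|\gr U|^2$. Hence $U_j\to U$ in $H^1$, and \eqref{L1} gives $|O_j\cap\{U=0\}|\to0$. By the density bound of Lemma \ref{bounds}(iii), there is at least one ball, and $\ol{O_j}$ converges in the Hausdorff distance to the union of the closed balls.

We recall De Silva's theorem \cite[Theorem 1.1]{DS}. Let $w\ge0$ solve $\Delta w=f$ in $\{w>0\}\cap B_1$, with $|\gr w|=1$ on the free boundary, which contains $0$. If $|f|\le\eta$ and $(y_N-\eta)^+\le w\le(y_N+\eta)^+$ for a small universal $\eta$, then the free boundary in $B_{1/2}$ is a graph with a universal $C^{1,\gamma}$ bound. Higher derivatives are then bounded by the hodograph method \cite{KN}. The convergence just proved provides this flatness at a small fixed scale. Therefore:
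\begin{enumerate}
\item[(C)] Near a point outside $t\ol D$ that lies on exactly one of the limit spheres, $\pa O_j$ and $U_j|_{\ol{O_j}}$ converge smoothly.
\end{enumerate}
It remains to show that there is only one ball. Suppose there are more.

\emph{Step 2: a reflected cap reaches the core.} Some closed ball $\ol{B_1(\zeta_1)}$ contains $t\ol D$. For $t=0$ this follows from Hausdorff convergence. For $t>0$, (A) gives $\Delta U=-N$, and hence $U>0$, in the connected set $tD$. Let $\zeta_2$ be a center farthest from $\zeta_1$, and $e=(\zeta_2-\zeta_1)/|\zeta_2-\zeta_1|$. Then $\zeta_2+e$ is the only maximum point of $y\cdot e$ on the union of the closed balls.

Let $\lambda_j=\lambda(e)$ for $\Om_j$. Choose $p_j\in K_{\lambda_j}\cap\pa D$, and let $p_j'\in\ol{\Om_j}$ be its reflection. Let $\lambda,p,p'$ be the limits of $\lambda_j,p_j,p_j'$ divided by $\rho_j$. Passing to the limit in \eqref{mp} at the point $\zeta_2$, we see that $\lambda\ge\zeta_2\cdot e$. Also $p\cdot e\le\zeta_1\cdot e+1\le\zeta_2\cdot e-1$. Hence $p'\cdot e=2\lambda-p\cdot e\ge\zeta_2\cdot e+1$. All these inequalities must be equalities, so
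\[
p'=\zeta_2+e,\qquad p=\zeta_1+e=\zeta_2-e .
\]
For large $j$ we have $p_j'\in\pa\Om_j$, since otherwise $K_{\lambda_j}$ would meet $D$. Apply (C) at $p'$ and reflect, using \eqref{mp}. For any $r_j=o(\rho_j)$ and any $y$ with $y\cdot e>0$ we obtain
\begin{equation}\label{low}
p_j+r_jy\in K_{\lambda_j}\ \text{ for large }j,\qquad\liminf_j\frac{u_j(p_j+r_jy)}{\rho_jr_j}\ge y\cdot e .
\end{equation}
Let $d_j=\dist(p_j,\pa\Om_j)>0$. Since $U(p)=0$, (A) forces $d_j=o(\rho_j)$. Let $\tilde U$ be the limit of \eqref{resc} with $x_j=p_j$ and $r_j=d_j$. It is harmonic in $B_1$ and in $\{\tilde U>0\}$, it vanishes at some $y_0\in\pa B_1$ that is a limit of free boundary points, and $\tilde U\ge(y\cdot e)^+$.

\emph{Step 3: $\inf d_j>0$.} Suppose that $d_j\to0$. Then $(D-p_j)/d_j$ converges to an open half-space with $0$ on its boundary. As $K_{\lambda_j}\cap D=\emptyset$, \eqref{low} shows that this half-space is $\{y\cdot e<0\}$. The point $y_0$ lies neither in it nor in $\{y\cdot e>0\}$, so $y_0\cdot e=0$. The Lipschitz bound gives $\tilde U(y_0+e)\le1$. Thus the nonnegative harmonic function $\tilde U-y\cdot e$ on $\{y\cdot e>0\}$ has an interior zero, and vanishes identically. In particular $\tilde U(0)=0$, so $\tilde U\equiv0$ in $B_1$ by the strong maximum principle. This contradicts $\tilde U\ge y\cdot e$.

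\emph{Step 4: conclusion.} By Step 3, $\rho_j\to\infty$. So $t=0$, $p=0$, $\zeta_1=-e$ and $\zeta_2=e$. Now $\ol{B_1(\zeta_2)}$ also contains $t\ol D$, and we may repeat Steps 2 and 3 starting from $\zeta_2$. The new direction must be $-e$. We obtain points $\hat p_j\in\pa D$ that satisfy \eqref{low} with $-e$ in place of $e$, and whose distances $\hat d_j$ from $\pa\Om_j$ are bounded below. Since $|\hat p_j-p_j|\le2R$, we may assume that $(\hat p_j-p_j)/d_j\to b$ and $\hat d_j/d_j\to\theta>0$. Then
\[
\tilde U(y)\ge\max\{y\cdot e,\ (b-y)\cdot e\}.
\]
If $d_j\to\infty$, then $b=0$, and we put $E=B_1$. Otherwise let $E$ be the union of $B_1$, $B_\theta(b)$ and the limit of $(D-p_j)/d_j$. In both cases $E$ is connected and contains $0$ and $b$. By (A), $\tilde U$ is harmonic in $E$, hence positive there. So the half-spaces $\{y\cdot e>0\}$ and $\{(b-y)\cdot e>0\}$ lie in the same component of $\{\tilde U>0\}$. By (B), $\tilde U$ is affine on that component. But an affine function cannot tend to $+\infty$ in both directions $\pm e$.
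\end{proof}

\subsection{Uniform regularity of the free boundary}
Let $\mathcal C=\{|y'|<1,\ |y_N|<2\}$. We say that $\Om$ is \emph{$r$-regular at $x\in\pa\Om$} if, after a rotation taking the inner normal at $x$ to $e_N$,
\[
\frac{\Om-x}r\cap\mathcal C=\{y\in\mathcal C:y_N>f(y')\},\qquad\|\gr f\|_{C^{2,\al}(\{|y'|<1\})}\le1 .
\]
We say that $\Om$ is \emph{$r$-regular} if this holds at every boundary point. The property persists when $r$ decreases, and each solution has it for some $r>0$.

\begin{proposition}\label{reg}
There is $r_0>0$ such that all $\Om_j$ are $r_0$-regular. Moreover, $\|\gr v_j\|_{C^{2,\al}(\Om_j)}=O(\rho_j)$.
\end{proposition}
\begin{proof}
Suppose that $\Om$ is $r$-regular with $r\le1$, and write $|g|_E=\|g(r\,\cdot)\|_{C^{2,\al}(E/r)}$. For $E=D$ and $E=\rn\setminus\ol D$, interpolation shows that this norm is equivalent to $\|g\|_{L^\infty(E)}+r^{2+\al}\|g\|_{C^{2,\al}(E)}$, uniformly in $r$. Thus \eqref{T1}, Lemma \ref{Tinf} and $u=v+s$ give
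\[
|\gr s|_D+|\gr s|_{\rn\setminus\ol D}\le C|\ve|\,|\gr u|_D\le C|\ve|\,|\gr v|_\Om .
\]
Since $\Delta v=-N$ in $\Om$ and $v=-s$ on $\pa\Om$, local Schauder estimates at scale $r$ give $|\gr v|_\Om\le C(\rho+|\gr s|_{\rn\setminus\ol D})$. Hence
\begin{equation}\label{abs}
|\gr v|_\Om\le C\rho,\qquad|\gr s|_{\rn\setminus\ol D}\le C|\ve|\rho,
\end{equation}
regardless of the distance between $\pa\Om$ and $\pa D$. So it suffices to prove the first claim.

If it fails, there are $r_j\to0$ and $x_j\in\pa\Om_j$ such that $\Om_j$ is $r_j$-regular, but not $2r_j$-regular at $x_j$. Rescale as in \eqref{resc} and rotate the inner normal to $e_N$. Write $U_j=V_j+S_j$ according to $u=v+s$, with $S_j(0)=0$. The rescaled domains converge locally in $C^3$ to an open set $O$ of class $C^{3,\al}$. By \eqref{abs}, $V_j\to U$ locally in $C^3$ up to the boundary. The limit $U$ is harmonic in $O$, vanishes outside $O$, and satisfies $|\gr U|=1$ on $\pa O$. In particular, $O=\{U>0\}$.

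Apply Lemma \ref{weiss} at $x_j$ with $b=\theta\rho_j$. By Proposition \ref{one}, $W(\theta\rho_j)/\rho_j^2$ converges to the corresponding quantity for the unit ball, which tends to $|B_1|/2$ as $\theta\to0$. It follows that $y\cdot\gr U=U$, so $U$ is homogeneous of degree one. Since $U=y_N^++o(|y|)$ at the origin, we get $U=y_N^+$ and $O=\{y_N>0\}$.

Thus in $4\mathcal C$ the rescaled boundary is the graph of a function $f_j$ that is bounded in $C^{3,\al}$ and tends to $0$ in $C^3$. Put $w_j=V_j-y_N$. Then $w_j\to0$ uniformly, and $\Delta w_j=-Nr_j/\rho_j\to0$. The condition $|\gr U_j|=1$ on the graph reads
\[
b_j\cdot\gr w_j=-b_j\cdot\gr S_j,\qquad b_j=2e_N+\gr w_j+\gr S_j .
\]
On the graph, $b_j$ is uniformly oblique and bounded in $C^{2,\al}$, and $\gr S_j\to0$ in $C^{2,\al}$ by \eqref{abs}. By Schauder estimates, $w_j\to0$ in $C^{3,\al}$ on the part of $3\mathcal C$ above the graph. Finally, $f_j(y')=-(w_j+S_j)(y',f_j(y'))$, so $f_j\to0$ in $C^{3,\al}(\{|y'|<2\})$. Hence $\Om_j$ is $2r_j$-regular at $x_j$ for large $j$, a contradiction.
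\end{proof}

\section{The position of the core}
With $\zeta$ as in Proposition \ref{one}, define for each $j$
\[
z=\rho\zeta+\gr v(\rho\zeta),\qquad G=\gr v+x-z,\qquad F=G+\gr s,\qquad A=\rho\int_{\pa\Om}|F|^2 .
\]
Then $z/\rho\to\zeta$. The field $G$ is harmonic in $\Om$, vanishes at $\rho\zeta$, and satisfies $DG=D^2v+I$.

\begin{lemma}\label{gap}
We have $\int_\Om|G|^2\le\big(\frac1{N+2}+o(1)\big)A$. Moreover, $\int_{\Om\cap B_L}|G|^2\le C_L\int_{\pa\Om}|F|^2$ for each fixed $L$.
\end{lemma}
\begin{proof}
The field $Y=\chi_\Om F-\gr s$ equals $G$ in $\Om$ and $-\gr s$ outside. With $dS$ the surface measure of $\pa\Om$, we have $\dv Y=-(F\cdot n)\,dS$ and $\pa_iY_k-\pa_kY_i=-(n_iF_k-n_kF_i)\,dS$. Computing $\Delta Y$ from these, we obtain the Cauchy-type formula
\begin{equation}\label{cauchy}
Y(x)=\int_{\pa\Om}\big[(F\cdot n)\gr\Phi+(n\cdot\gr\Phi)F-(F\cdot\gr\Phi)n\big]\,dS_y,\qquad\gr\Phi=\gr\Phi(x-y).
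\end{equation}
For $\Gamma\subset\pa\Om$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Big(\int_\Gamma|x-y|^{1-N}|F|\Big)^2\le\int_\Gamma|x-y|^{\frac54-N}\int_\Gamma|x-y|^{\frac34-N}|F|^2 .
\end{equation}
If $x$ and $\Gamma$ stay in a fixed ball, the first factor is bounded by Lemma \ref{bounds}(iii). The second claim follows by using \eqref{cs} on $\pa\Om\cap B_{2L}$, and the square integrability of $|y|^{1-N}$ on the rest of $\pa\Om$.

For the first claim, rescale $\Om_j$ to $O_j$, and multiply $F$ and $Y$ by a constant so that $\int_{\pa O_j}|F_j|^2=1$. (If $A=0$, then $G=0$ by \eqref{cauchy}.) By \eqref{cs}, the functions $|G_j|^2$ are uniformly integrable. By \eqref{weak} and Proposition \ref{one}, the surface measures of $\pa O_j$ converge weakly to that of $\Sigma=\pa B_1(\zeta)$. Also
\[
\int_{\pa O_j}|n-(y-\zeta)|^2=(2+o(1))|\pa O_j|-2N|O_j|\to0 .
\]
Hence $F_j\,dS\rightharpoonup F_\infty\,dS$ with $\int_\Sigma|F_\infty|^2\le1$, and $Y_j$ converges, locally uniformly off $\Sigma$, to the integral \eqref{cauchy} of $F_\infty$ over $\Sigma$.

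Call this limit $G_\infty$ inside $\Sigma$ and $Y_\infty$ outside. Both are gradients of harmonic functions, the exterior one vanishing at infinity. By the jump relations for gradients of single layer potentials, they have $L^2$ traces, and $F_\infty=G_\infty-Y_\infty$. These traces are orthogonal. Indeed, for spherical harmonics $H_k,H_l$ of degrees $k,l$,
\[
\int_{\mathbb S^{N-1}}\gr(r^kH_k)\cdot\gr(r^{2-N-l}H_l)=k(k-l)\int_{\mathbb S^{N-1}}H_kH_l=0 .
\]
So $\int_\Sigma|G_\infty|^2\le1$. Since $G_\infty(\zeta)=0$, expansion in homogeneous harmonic polynomials gives $\int_{B_1(\zeta)}|G_\infty|^2\le1/(N+2)$. By uniform integrability, this integral is the limit of $\int_{O_j}|G_j|^2$.
\end{proof}

We call a solution \emph{centered} if $B_{\rho/2}\subset\Om$.

\begin{proposition}\label{center}
Assume one of the following: (a) all $\ve_j<0$; (b) $\ve_j\rho_j\to0$; (c) all $\Om_j$ are centered. Then $z\to0$, $A\to0$, and
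\[
\gr u_j\to-x,\qquad D^2v_j\to-I\qquad\text{uniformly in }D .
\]
Moreover, for large $j$, $\pa O_j$ is a radial graph $\{(1+f_j(\omega))\omega:|\omega|=1\}$, where $f_j$ is bounded in $C^{3,\al}$ and tends to $0$ in $C^3$.
\end{proposition}
\begin{proof}
Put $Z=1+|z|$. We first claim that
\begin{equation}\label{Gb}
\|G\|_{C^{2,\al}(D)}=O(Z+A^{1/2}).
\end{equation}
If $\dist(D,\pa\Om)\ge1$, this follows from interior estimates and Lemma \ref{gap}. Otherwise some $x\in\pa\Om$ has $|x|\le R+1$. Since $|x-z|/\rho\to1$ uniformly on $\pa\Om$, we get $\rho=O(Z)$, and \eqref{Gb} follows from Proposition \ref{reg}.

By Lemma \ref{Tinf}, $M=\sup_D|\gr u|$ is also $O(Z+A^{1/2})$, and $\int_{\rn}|\gr s|^2\le C\ve^2M^2$. For large $j$, Lemma \ref{gap} gives $N\int_\Om|F|^2\le\frac{N+1}{N+2}A+C\ve^2M^2$. So \eqref{key} implies
\begin{equation}\label{ineq}
\frac A{N+2}\le2\ve\int_D\gr u\cdot\big(z-(DG)x\big)+C\ve^2M^2 .
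\end{equation}
The right side is $O(|\ve|(Z^2+A))$, whence
\begin{equation}\label{Ab}
A=O(|\ve|Z^2).
\end{equation}
Thus $G/Z\to0$ in $L^2(D)$ by Lemma \ref{gap}, and in $C^1(\ol D)$ by \eqref{Gb}. Consequently
\begin{equation}\label{gu}
\gr u=z-x+o(Z)\qquad\text{uniformly in }D .
\end{equation}
We now show that $z\to0$. Recall that $\int_Dx=0$.

In case (a), \eqref{ineq} and \eqref{gu} give $0\le-2|\ve|\big(|D||z|^2+o(Z^2)\big)$, so $z\to0$.

In the other cases, \eqref{force} reads $\int_D\gr u=\int_D(DG)\gr u$. If $DG\to0$ uniformly in $D$, then \eqref{gu} gives $|D|z=o(Z)$, and again $z\to0$. In case (c) with $\rho_j\to\infty$, the origin is interior to $B_1(\zeta)$, so $DG\to0$ in $D$ by (A). Case (c) with $\rho_j$ bounded is part of case (b).

In case (b), $Z=O(\rho)$ and \eqref{Ab} give $\int_{\pa\Om}|F|^2=O(|\ve|\rho)\to0$. By Lemma \ref{gap}, $\|G\|_{L^2(\Om\cap B_L)}\to0$ for every $L$. This gives $DG\to0$ at points of $D$ at a fixed distance from $\pa\Om$. Near $\pa\Om$ we work in one of the charts of Proposition \ref{reg}. The function $h=v+\frac12(|x-z|^2-\rho^2)$ is harmonic, with $\gr h=G$. On $\pa\Om$ we have $x-z=F+\rho n$, so
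\begin{equation}\label{obl}
(h+s)/\rho=b\cdot F=b\cdot(\gr h+\gr s),\qquad b=n+F/(2\rho).
\end{equation}
On $\pa\Om$, $F/\rho$ is bounded in $C^{2,\al}$ and tends to $0$ in $L^2$, hence uniformly. So $b$ is uniformly oblique. Also $\|s\|_{C^{2,\al}(\rn\setminus\ol D)}=O(|\ve|\rho)\to0$. Let $\bar h$ be the mean of $h$ over the chart. Then $h-\bar h\to0$ in $H^1$ there, and taking traces in \eqref{obl} gives $\bar h/\rho\to0$. Thus $h-\bar h$ satisfies
\[
b\cdot\gr(h-\bar h)-(h-\bar h)/\rho=(\bar h+s)/\rho-b\cdot\gr s,
\]
with right side tending to $0$ in $C^{1,\al}$. Local Schauder estimates give $DG=D^2h\to0$ in a smaller chart, as required.

In all cases $z\to0$. So $Z$ is bounded, $\zeta=0$, and the stated limits follow from \eqref{Ab} and \eqref{gu} and the convergence of $G/Z$. The claim on $\pa O_j$ follows from Propositions \ref{one} and \ref{reg} if $\rho_j$ is bounded, and from (C) if $\rho_j\to\infty$.
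\end{proof}

\section{Global existence and uniqueness for the outer problem}
\subsection{The linearized problem}
Let $\Om$ be a solution. For small $g\in C^{2,\al}(\pa\Om)$, let $u_g$ solve the Dirichlet problem in the domain bounded by $\{x+g(x)n(x)\}$. Let $\Psi(g,\tilde\rho)\in C^{1,\al}(\pa\Om)$ be the pullback of $\pa_nu_g+\tilde\rho$. Its zeros correspond to the solutions near $\Om$. Since the deformation can be taken to be the identity near $\ol D$, the map $\Psi$ is of class $C^1$. The standard shape derivative computation (see \cite[Section 3]{CY1} and \cite[Section 2]{C3}) gives
\[
\pa_g\Psi(0,\rho)g=\mathcal Lg:=\rho\,\pa_ng-\beta g,\qquad\beta=-\pa_{nn}u=N-\rho H .
\]
Here $H$ is the sum of the principal curvatures, and $g$ is extended to $\Om$ by $\dv(\sg\gr g)=0$. The operator $\mathcal L/\rho$ is a compact perturbation of the Dirichlet-to-Neumann map of the Laplacian, so it is Fredholm of index zero.

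\begin{lemma}\label{lin}
If $|\ve|\ne0$ is small and $\Om$ is centered, then $\mathcal L$ is invertible, and the solution of $\mathcal Lg=-1$ satisfies $g\ge1/2$.
\end{lemma}
\begin{proof}
It suffices to show that $\mathcal Lg=-\mu$, with $\mu$ constant, implies $\sup_{\pa\Om}|g-\mu|\le|\mu|/2$. Write $g=\gamma+\tau$ with $\tau=\ve Tg$, so that $\gamma$ is harmonic in $\Om$.

We first linearize \eqref{force}. On $\pa\Om$ we have $\pa_ku=-\rho n_k$. Since $|\gr u|$ is constant there, also $\pa_n\pa_ku=-\beta n_k$. Hence
\[
\int_{\pa\Om}(\pa_ku\,\pa_ng-g\,\pa_n\pa_ku)=\mu\int_{\pa\Om}n_k=0 .
\]
Insert $u=v+s$ and $g=\gamma+\tau$. The pair $(\pa_kv,\gamma)$ contributes nothing by Green's formula in $\Om$. The pair $(\pa_ks,\tau)$ contributes nothing by Green's formula outside $\Om$. The mixed terms give $\langle\Delta\tau,\pa_kv\rangle+\langle\Delta s,\pa_k\gamma\rangle=0$. Dividing by $\ve$, we get
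\begin{equation}\label{linforce}
\int_D\big(D^2v\,\gr g+D^2\gamma\,\gr u\big)=0 .
\end{equation}

Suppose that the implication fails along a sequence of centered solutions with $\ve_j\to0$. Normalize so that $\sup_{\pa\Om}|g-\mu|=1$ and $|\mu|\le2$. Then $|g|\le3$ in $\Om$. Put $\hat\gamma=\gamma(\rho\,\cdot)$, $\hat\tau=\tau(\rho\,\cdot)$ and $m=\|\hat\gamma\|_{C^{2,\al}(O_j)}$. By \eqref{T1},
\[
\|\gr g\|_{C^{1,\al}(D)}\le2\|\gr\gamma\|_{C^{1,\al}(D)}\le Cm/\rho .
\]
Using \eqref{T1} if $\rho\le4R$ and \eqref{T2} otherwise, we deduce $\|\hat\tau\|_\infty+\|\gr\hat\tau\|_{C^{1,\al}(\pa O_j)}=O(|\ve|m)$. On $\pa O_j$,
\[
\pa_n\hat\gamma-\beta\hat\gamma=-\mu-(\pa_n\hat\tau-\beta\hat\tau).
\]
By Proposition \ref{center}, $\beta$ is bounded in $C^{1,\al}(\pa O_j)$ and tends to $1$ uniformly. Schauder estimates give $m=O(1+|\ve|m)$, so $m$ is bounded.

Hence $\hat\gamma$ converges in $C^2$ up to the boundary to a harmonic function $w$ in $B_1$ with $\pa_nw-w=-\mu_\infty$, where $\mu_\infty=\lim\mu$. Thus $w=\mu_\infty+a\cdot y$, and $|a|=1$ by the normalization. It follows that $\rho\gr g\to a$ and $\rho D^2\gamma\to0$ uniformly in $D$. Multiplying \eqref{linforce} by $\rho$ and using Proposition \ref{center}, we get $-|D|a=0$, a contradiction.
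\end{proof}

\subsection{Applying the implicit function theorem}
We start the continuation at one value of $\rho$, by a local construction in the spirit of \cite{CY1,C1}.

\begin{lemma}\label{start}
If $|\ve|\ne0$ is small, there is exactly one centered solution with $\rho=2R$.
\end{lemma}
\begin{proof}
For small $f\in C^{2,\al}(\mathbb S^{N-1})$, let $u=v+s$ solve the Dirichlet problem in the domain $\Om^f$ bounded by $\{(2R+f(\omega))\omega\}$. Let $\Pi$ be the projection of $C^{1,\al}(\mathbb S^{N-1})$ that removes the spherical harmonics of degree one. Consider the $C^1$ map
\[
\Theta(\ve,f)=\Big(\Pi\big((|\gr u|^2-4R^2)|_{\pa\Om^f}\big),\ \int_DD^2v\,\gr u\Big).
\]
We have $\Theta(0,0)=(0,\int_Dx)=0$. The first component of $\pa_f\Theta(0,0)$ multiplies harmonics of degree $k$ by $-4R(k-1)$. It is onto the range of $\Pi$, and its kernel consists of the infinitesimal translations $f=a\cdot\omega$. The second component sends $a\cdot\omega$ to $-|D|a$. So $\pa_f\Theta(0,0)$ is invertible, and $\Theta(\ve,\cdot)$ has exactly one small zero.

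At this zero, $|\gr u|^2-4R^2=b\cdot\omega$ on $\pa\Om^f$ for some $b\in\rn$. By \eqref{force0}, $\int_{\pa\Om^f}(b\cdot\omega)n=0$. As $f$ is small, $b=0$, so $\Om^f$ is a solution. Conversely, a centered solution with $\rho=2R$ equals $\Om^f$ for a small $f$ by Proposition \ref{center}, and $\Theta(\ve,f)=0$ by \eqref{force}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{center} applies to a subsequence of any sequence. Arguing by contradiction, and using $|B_1|\rho^N\le|\Om|$, we find $\delta>0$ such that the following hold for $0<|\ve|<\delta$.
\begin{enumerate}
\item[(1)] Every solution is centered if $\ve<0$. Every solution with $|\Om|\le\delta\ve^{-N}$ is centered if $\ve>0$.
\item[(2)] Every centered solution is bounded by $\{\rho(1+f(\omega))\omega\}$, with $\|f\|_{C^{3,\al}}\le C$ and $\|f\|_{C^3}\le\eta$, where $\eta=\eta(\ve)\to0$ as $\ve\to0$. Moreover, $\rho\int_{\pa\Om}|x-z-\rho n|^2\le1$ for some $|z|\le1$.
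\end{enumerate}
We decrease $\delta$ so that Lemmas \ref{lin} and \ref{start} apply, $\eta<1/4$, and the domains in (2) are strictly convex. Then solutions close to a centered one are centered.

By Lemma \ref{lin} and the implicit function theorem, the solutions near a centered one form a single $C^1$ curve, parametrized by $\rho$, with outward normal velocity at least $1/2$. So every centered solution lies on a maximal curve of centered solutions, defined for $\rho\in(\rho_-,\rho_+)$, along which the domains are strictly nested. Here $\rho_->0$ by Lemma \ref{bounds}(i).

At a finite endpoint, monotonicity and (2) show that the domains converge in $C^3$. If the limit contained $\ol D$, it would be a centered solution and the curve could be extended. Therefore $\rho_+=\infty$, and the boundary of the limit $\Om^*$ at $\rho_-$ touches $\pa D$. By (2),
\begin{equation}\label{thr}
(1-\eta)\rho_-\le R\le(1+\eta)\rho_- .
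\end{equation}
In particular $\rho_-<2R$. Every maximal curve thus passes through the solution of Lemma \ref{start}. So there is exactly one such curve, and it contains all centered solutions.

Along this curve the volume increases continuously and strictly from $V^*=|\Om^*|$ to $\infty$. This defines $\Om_V$ and proves (iii). Part (ii) follows from (1). The limits as $\sg_c\to1$ in (iv) follow from (2) and \eqref{thr}. As $\rho\to\infty$, the last bound in (2) gives $f\to0$ in $L^2$, hence in $C^3$. This completes (iv). Finally, by (1), a solution that is not centered has volume larger than $\delta^{1-N}$. This exceeds $V^*$ if $\delta$ is small, which proves (i).
\end{proof}

\section{Nonexistence of thin coatings}
\begin{proof}[Proof of Theorem \ref{thin}]
Fix $\sg_c>1$ and let $\Om_j$ be solutions with $|\Om_j\setminus D|\to0$. We show that $D$ is a ball. The volumes are bounded, so we may assume that $\rho_j\to\rho\ge0$ and $u_j\rightharpoonup u_0$ in $H^1(\rn)$. The limit vanishes outside $D$. Thus $u_0\in H^1_0(D)$ and $-\sg_c\Delta u_0=N$ in $D$. Since
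\[
\int\sg|\gr u_j|^2=N\int u_j\to N\int u_0=\int\sg|\gr u_0|^2,
\]
the convergence is strong. Hence $\mathbb T_j$ converges in $L^1(D)$, $\int_{\Om_j\setminus D}|\mathbb T_j|\to0$, and $u_j\to0$ in $L^2(\pa D)$.

Let $\varphi\in C^\infty(\pa D)$, and extend $\varphi n$ to a smooth field with compact support. We test $\dv\mathbb T_j=0$ with this field in each phase separately. With $q_0=-\sg_c\pa_nu_0$, \eqref{Tn} gives
\[
\int_{\pa D}\varphi\big(|\gr_\tau u_j|^2-q_j^2+\rho^2\big)\to0,\qquad
\int_{\pa D}\varphi\big(|\gr_\tau u_j|^2-\sg_c^{-2}q_j^2\big)\to-\sg_c^{-2}\int_{\pa D}\varphi q_0^2 .
\]
Subtracting, we obtain
\[
(1-\sg_c^{-2})\int_{\pa D}\varphi q_j^2\to\int_{\pa D}\varphi\big(\rho^2-\sg_c^{-2}q_0^2\big).
\]
So $q_j$ is bounded in $L^2(\pa D)$. It converges to $q_0$ as a distribution, hence weakly in $L^2$. Since $1-\sg_c^{-2}>0$, lower semicontinuity for all $\varphi\ge0$ yields $q_0\le\rho$ on $\pa D$. On the other hand, by lower semicontinuity of the perimeter,
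\[
\int_{\pa D}q_0=N|D|=\lim_j\rho_j|\pa\Om_j|\ge\rho|\pa D| .
\]
Therefore $q_0\equiv\rho$, and $D$ is a ball by Serrin's theorem \cite{Se}.
\end{proof}

\section{Some open problems}
Theorem \ref{main} makes no uniqueness claim when $\sg_c>1$ and $V>\delta(\sg_c-1)^{-N}$. In that range the main term of \eqref{ineq} has the wrong sign. Also, $\delta$ comes from a compactness argument and is not explicit.

\begin{prob}
Find the best constant $\delta_N$ in Corollary \ref{ball}.
\end{prob}
The bifurcation values $s(2)$ of \cite{CY1,CY2} tend to $1/2$ as the coating becomes thin, so $\delta_N\le1/2$.

\begin{prob}
Fix $\sg_c$ and $V_0$, and let the diameter of $D$ tend to zero. Can solutions converge to two tangent balls?
\end{prob}
An example would disprove Conjecture 7.1 of \cite{CY1}, which predicts a single ball. By scaling, Theorem \ref{main} confirms that conjecture for homothetic copies of a fixed core $D$ when $1-\delta(D)<\sg_c<1$.

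\end{document}
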